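# The singular pseudodifferential calculus from one elementary commutator estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulombel, Guès and Williams proved that the remainders in the singular pseudodifferential calculus gain one singular derivative, uniformly in the wavelength. We give a short proof that uses only Plancherel's theorem, Taylor's formula and a Fourier series expansion. It treats wavetrains and pulses together. It requires two bounded derivatives of the profiles in every dimension, instead of between $2d+2$ and $3d+4$, and no decay in the fast variable.

## 1. Statement and previous work

### Setting

Let $\Theta=\mathbb R/\mathbb Z$ (wavetrains) or $\Theta=\mathbb R$ (pulses). Points of $G=\mathbb R^d\times\Theta$ are written $z=(x,\theta)$. Frequencies $\zeta=(\xi,\kappa)$ range over $\mathbb R^d\times2\pi\mathbb Z$ or $\mathbb R^{d+1}$ respectively. We normalize $d\zeta$ so that Fourier inversion holds without a constant. The *spectrum* of a function is the support of its Fourier transform.

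Functions $u$ take values in $\mathbb C^N$, and symbols are $N\times N$ matrices. We write $\|\cdot\|$ for the $L^2$ norm, $\mathcal S$ for the Schwartz space and $H^1$ for the ordinary Sobolev space on $G$. The space $C_b^n$ consists of the functions whose derivatives of order at most $n$ are continuous and bounded.

Fix $\beta\in\mathbb R^d\setminus\{0\}$. For $0<\varepsilon\le1$ and $\gamma\ge1$, put
$$X(\zeta)=\xi+\frac{\kappa\beta}{\varepsilon},\qquad \Lambda(\zeta)=(\gamma^2+|X(\zeta)|^2)^{1/2},\qquad \|u\|_s=\|\Lambda(D)^su\|.$$
This is the norm of the singular Sobolev space $H^{s,\varepsilon}$. **All constants below are independent of $\varepsilon$ and $\gamma$.**

For an open subset $\mathcal O$ of a Euclidean space, $\mathbf S^m(\mathcal O)$ is the class of functions $\sigma(v,X,\gamma)$, smooth in $(v,X)\in\mathcal O\times\mathbb R^d$, such that
$$|\partial_v^\alpha\partial_X^\nu\sigma|\le C_{\alpha,\nu,K}\,(\gamma^2+|X|^2)^{(m-|\nu|)/2}$$
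for $v$ in any compact set $K\subset\mathcal O$. An *amplitude of order $m$* is a family
$$\tilde a(z,z',\zeta)=\sigma\big(\varepsilon V(z),\varepsilon W(z'),X(\zeta),\gamma\big),\qquad \sigma\in\mathbf S^m(\mathcal O_1\times\mathcal O_2).$$
The *profiles* $V,W$ belong to $C_b^2(G)$ and take values in compact convex sets $K_1\subset\mathcal O_1$, $K_2\subset\mathcal O_2$ containing the origin. A *symbol* $a(z,\zeta)$ is defined in the same way, without the argument $\varepsilon W$.

For $u\in\mathcal S$ and $\chi\in C_c^\infty(\mathbb R^{d+1})$ with $\chi(0)=1$, set
$$\operatorname{Op}(a)u(z)=\int e^{iz\cdot\zeta}a(z,\zeta)\hat u(\zeta)\,d\zeta,$$
$$T_\delta u(z)=\iint e^{i(z-z')\cdot\zeta}\chi(\delta\zeta)\,\tilde a(z,z',\zeta)\,u(z')\,dz'\,d\zeta .$$

**Theorem 1.** *Let $\tilde a$ be an amplitude of order $m\le1$, and put $a(z,\zeta)=\tilde a(z,z,\zeta)$. For $u\in\mathcal S$, the limit $\widetilde{\operatorname{Op}}(\tilde a)u=\lim_{\delta\to0}T_\delta u$ exists in $L^2$ and does not depend on $\chi$. With $\mathcal R=\widetilde{\operatorname{Op}}(\tilde a)-\operatorname{Op}(a)$, we have*
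$$\gamma\|\mathcal Ru\|\le\|\mathcal Ru\|_1\le C\|u\|\qquad\text{if }m=0,$$
$$\|\mathcal Ru\|\le C\|u\|\quad\text{and}\quad\|\widetilde{\operatorname{Op}}(\tilde a)u\|\le C\|u\|_1\qquad\text{if }m=1 .$$
*For fixed $\sigma,K_1,K_2$, the constant is uniform for profiles in bounded subsets of $C_b^2$.*

### What was known

Williams [10] introduced the calculus for wavetrains, with a compact support assumption on the profiles and with remainders bounded on $L^2$. Coulombel, Guès and Williams [4] removed the support assumption, treated pulses, and proved that the remainders are smoothing.

Their main result, from which their rules for adjoints and products follow, is Theorem 1 for profiles in $C_b^n$, with the limit taken in $\mathcal S'$. The table gives the required $n$. Numbering and hypotheses are quoted from the arXiv version of [4], where pulse profiles must also satisfy $\langle\theta\rangle V,\langle\theta\rangle W\in C_b^n$, with $\langle\theta\rangle=(1+\theta^2)^{1/2}$.

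| Estimate for $\mathcal R$ | Wavetrains in [4] | Pulses in [4] | Here |
|---|---|---|---|
| $m=0$, norm $O(1/\gamma)$ on $L^2$ | $2d+2$ (Thm 3) | $2d+2$ (Thm 9) | $2$ |
| $m=0$, $L^2\to H^{1,\varepsilon}$ | $2d+3$ (Thm 3) | $3d+3$ (Thm 9) | $2$ |
| $m=1$, $L^2\to L^2$ | $3d+4$ (Thm 4) | $3d+4$ (Thm 10) | $2$ |

The proof in [4] first establishes five variants of the Calderón–Vaillancourt theorem [1] by Hwang's method [8]. It then computes the remainder as an oscillatory integral, splits its amplitude, and estimates the pieces and their singular derivatives. Order one and the pulse case each require further arguments. The calculus is applied in [5, 6] and supplemented by more commutator estimates in [7, §A.5]. I know of no other proof of the main result.

### What is new

The proof below uses no Calderón–Vaillancourt theorem and no other boundedness theorem for pseudodifferential or singular integral operators. It gives the weaker hypotheses in the last column, with no decay in $\theta$.

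The idea is to write $\mathcal R$ as a rapidly convergent sum of commutators $[M(D),\varepsilon b]=[\varepsilon M(D),b]$, multiplied by functions of modulus one. When $M$ has order one, $\varepsilon M$ is uniformly Lipschitz, and this alone bounds the commutator. Order zero reduces to order one by an algebraic identity.

The ingredients have antecedents. That the factor $\varepsilon$ in $\varepsilon W$ pays for one $\kappa$-derivative is already used in [4, 10]. Separation of variables in a symbol is a classical device; see [2]. Lemma 2 is a concrete form of the commutator estimates for operator Lipschitz functions, due to Peller and, in several variables, Nazarov and Peller [9]. I claim no novelty for its statement, and prove it directly.

Section 2 contains the whole proof of Theorem 1. Section 3 deduces the calculus. The appendix, which is not used elsewhere, recovers the five auxiliary $L^2$ theorems of [4].

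## 2. Proof of Theorem 1

### 2.1. Lipschitz multipliers

**Lemma 2.** *Let $M:\mathbb R^{d+1}\to\mathbb C^{N\times N}$ be Lipschitz with constant $L$, and let $b\in C_b^2(G)$ be scalar. Then*
$$\|[M(D),b]u\|\le C_d\,L\,\|b\|_{C^2}\|u\|,\qquad u\in H^1 .$$

*Proof.* Since $M$ grows at most linearly, the map $(b,u)\mapsto[M(D),b]u$ is continuous from $C_b^1\times H^1$ to $L^2$. This justifies the two decompositions below.

Suppose first that $b$ has spectrum in $[-R,R]^{d+1}$. Partition $\mathbb R^{d+1}$ into half-open cubes $Q$ of side $R$ and centre $c_Q$. Write $u=\sum_Qu_Q$ with $u_Q=\mathbf 1_Q(D)u$. Constant matrices commute with $b$, so
$$F_Q:=[M(D),b]u_Q=\big(M(D)-M(c_Q)\big)(bu_Q)-b\,\big(M(D)-M(c_Q)\big)u_Q .$$
The functions $u_Q$, $bu_Q$ and $F_Q$ have spectrum in the closed cube $3Q$ of centre $c_Q$ and side $3R$. On that cube, $|M-M(c_Q)|\le CLR$. Hence $\|F_Q\|\le CLR\|b\|_\infty\|u_Q\|$. Each point lies in at most $4^{d+1}$ of the cubes $3Q$, so Plancherel's theorem gives
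$$\|[M(D),b]u\|\le2^{d+1}\Big(\sum_Q\|F_Q\|^2\Big)^{1/2}\le CLR\,\|b\|_\infty\|u\|. \tag{1}$$

For general $b$, choose an even $\phi\in\mathcal S(\mathbb R^{d+1})$ with integral $1$ and spectrum in $[-1,1]^{d+1}$. The function
$$B_j(z)=\int_{\mathbb R^{d+1}}b(z-2^{-j}h)\,\phi(h)\,dh$$
is defined on $G$ and has spectrum in $[-2^j,2^j]^{d+1}$. Moreover $B_j\to b$ in $C_b^1$. Since $\int h\,\phi(h)\,dh=0$, Taylor's formula gives $\|B_j-b\|_\infty\le C4^{-j}\|b\|_{C^2}$. Applying (1) to each term of $b=B_0+\sum_{j\ge1}(B_j-B_{j-1})$, we obtain
$$\|[M(D),b]u\|\le CL\sum_{j\ge0}2^j4^{-j}\,\|b\|_{C^2}\|u\|.\qquad\square$$

### 2.2. Singular multipliers

For $M\in C^1(\mathbb R^{d+1};\mathbb C^{N\times N})$, define
$$|M|_m=\sup_{\zeta\in\mathbb R^{d+1}}\big(\Lambda^{-m}|M|+\varepsilon\Lambda^{1-m}|\nabla_\zeta M|\big).$$
Since $\varepsilon|\nabla_\zeta X|\le1+|\beta|$, we have $|\Lambda|_1\le C$. The product rule and Plancherel's theorem give
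$$|\Lambda M|_{m+1}\le C|M|_m,\qquad \|M(D)u\|_s\le|M|_m\|u\|_{s+m}. \tag{2}$$
In Sections 2 and 3 we now write $M$ for $M(D)$ in operator formulas.

**Lemma 3.** *Let $g=1+\varepsilon b$ with $b\in C_b^2(G)$ scalar. If $m\in\{0,1\}$ and $|M|_m<\infty$, then*
$$\|[M,g]u\|_{1-m}\le C\,|M|_m\|b\|_{C^2}\|u\|,\qquad u\in H^1 .$$

*Proof.* If $m=1$, then $\varepsilon M$ is Lipschitz with constant at most $|M|_1$. Apply Lemma 2 to $[M,g]=[\varepsilon M,b]$. If $m=0$, write
$$\Lambda[M,g]=[\Lambda M,g]-[\Lambda,g]M ,$$
and apply the case $m=1$ and (2) to both terms. $\square$

### 2.3. Separation of variables

Choose $\psi\in C_c^\infty(\mathcal O_1\times\mathcal O_2)$ equal to $1$ on $K_1\times K_2$. By the chain rule and the definition of $\mathbf S^m$,
$$\sup_{v,w}\big|\partial_{v,w}^\alpha(\psi\sigma)(v,w,X(\cdot),\gamma)\big|_m\le C_\alpha\qquad\text{for all }\alpha. \tag{3}$$
Expand $\psi\sigma$ in a Fourier series in $(v,w)$, on a cube whose interior contains $\operatorname{supp}\psi$:
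$$(\psi\sigma)(v,w,X(\zeta),\gamma)=\sum_{p,q}e^{ip\cdot v}\,M_{pq}(\zeta)\,e^{iq\cdot w}.$$
Here $(p,q)$ runs over a fixed lattice. Integrating by parts in the formula for the Fourier coefficients and using (3), we get
$$|M_{pq}|_m\le C_J(1+|p|+|q|)^{-J}\qquad\text{for all }J. \tag{4}$$
Put $f_p=e^{i\varepsilon p\cdot V}$ and $g_q=e^{i\varepsilon q\cdot W}$. Since $(\varepsilon V(z),\varepsilon W(z'))\in K_1\times K_2$,
$$\tilde a(z,z',\zeta)=\sum_{p,q}f_p(z)\,M_{pq}(\zeta)\,g_q(z'). \tag{5}$$

The functions $f_p$ and $g_q$ have modulus one. Writing $g_q=1+\varepsilon b_q$, we have $|b_q|\le|q\cdot W|$ and $\nabla b_q=ig_q\nabla(q\cdot W)$. Therefore
$$\|b_q\|_{C^2}\le C(1+|q|)^2,\qquad \|g_qu\|_1\le C(1+|q|)^2\|u\|_1 . \tag{6}$$
The second bound follows from the first by Lemma 3, because $\Lambda g_q=g_q\Lambda+[\Lambda,g_q]$. The same argument applies to $f_p$.

Let $u\in\mathcal S$. By (4), (5) and Fubini's theorem,
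$$T_\delta u=\sum_{p,q}f_p\,\chi(\delta D)M_{pq}(g_qu),\qquad \operatorname{Op}(a)u=\sum_{p,q}f_p\,g_q\,M_{pq}u .$$
Since $m\le1$, the terms of the first series have $L^2$ norm at most $\|\chi\|_\infty|M_{pq}|_m\|g_qu\|_1$. These bounds are summable by (4) and (6). Also $\chi(\delta D)\to I$ strongly on $L^2$. By dominated convergence, $T_\delta u$ tends in $L^2$ to
$$\widetilde{\operatorname{Op}}(\tilde a)u=\sum_{p,q}f_p\,M_{pq}(g_qu). \tag{7}$$
This limit is independent of $\chi$ and has norm at most $C\|u\|_1$. Subtracting the series for $\operatorname{Op}(a)u$ gives
$$\mathcal Ru=\sum_{p,q}f_p\,[M_{pq},g_q]u .$$
For $m\in\{0,1\}$, Lemma 3, (6) and (4) now yield
$$\|\mathcal Ru\|_{1-m}\le C\sum_{p,q}(1+|p|)^2(1+|q|)^2|M_{pq}|_m\,\|u\|\le C\|u\| .$$
Finally, $\gamma\|\mathcal Ru\|\le\|\mathcal Ru\|_1$ because $\Lambda\ge\gamma$. This proves Theorem 1. $\blacksquare$

## 3. Adjoints, products and Gårding's inequality

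**Corollary 4.** *Let $a,a'$ be symbols of orders $m,m'$, with profiles in $C_b^2$, and let $u\in\mathcal S$.*

1. *For $s\in\{0,1\}$, we have $\|\operatorname{Op}(a)u\|_s\le C\|u\|_{s+m}$. An amplitude of order $m\le0$ satisfies $\|\widetilde{\operatorname{Op}}(\tilde a)u\|\le C\gamma^m\|u\|$. If $m=-1$, it also satisfies $\|\widetilde{\operatorname{Op}}(\tilde a)u\|_1\le C\|u\|$.*

2. *If $m\in\{0,1\}$, the formal adjoint satisfies*
$$\|\operatorname{Op}(a)^*u-\operatorname{Op}(a^*)u\|_{1-m}\le C\|u\|.$$

3. *If $(m,m')$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(-1,1)$, then*
$$\|\operatorname{Op}(a)\operatorname{Op}(a')u-\operatorname{Op}(aa')u\|_{1-m-m'}\le C\|u\|.$$

4. *Suppose that $m=0$ and that $\operatorname{Re}\sigma=(\sigma+\sigma^*)/2\ge cI$ for $v\in K_1$ and all $X,\gamma$. Then for every $\eta>0$,*
$$\operatorname{Re}\langle\operatorname{Op}(a)u,u\rangle\ge(c-\eta-C_\eta/\gamma)\|u\|^2 .$$

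*Proof.* As in §2.3, write $\operatorname{Op}(a)=\sum_pf_pM_p$ and $\operatorname{Op}(a')=\sum_qg_qM'_q$, where $|M_p|_m$ and $|M'_q|_{m'}$ decay rapidly.

*Part 1.* Estimate the first series and (7) term by term, using (2), (6), and $\Lambda^m\le\gamma^m$ when $m\le0$. In particular, $\sum_pf_pM_p$ converges absolutely in operator norm from $H^{s+m,\varepsilon}$ to $H^{s,\varepsilon}$. Thus the compositions in part 3 are defined and can be computed term by term.

*Part 2.* The difference is $\sum_p[M_p^*,\overline{f_p}]u$. Apply Lemma 3 and sum.

*Part 3.* The difference is
$$\sum_{p,q}f_p\,[M_p,g_q]\,M'_qu .$$
If $m'=0$, apply Lemma 3 and sum, using (6). If $m'=1$, then $m+1\in\{0,1\}$, and we use
$$[M_p,g_q]M'_q=\big([M_p\Lambda,g_q]-M_p[\Lambda,g_q]\big)\,\Lambda^{-1}M'_q .$$
The factor $\Lambda^{-1}M'_q$ has norm at most $|M'_q|_1$ on $L^2$. By Lemma 3 and (2), the operator in parentheses maps $L^2$ to $H^{-m,\varepsilon}$ with norm at most $C(1+|q|)^2|M_p|_m$. Sum as before.

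*Part 4.* The derivative $\partial_v\sigma$ is bounded near $K_1$, uniformly in $X$ and $\gamma$. Hence $\operatorname{Re}\sigma-(c-\eta)I\ge\eta I/2$ on a fixed neighbourhood of $K_1$. There its positive square root belongs to $\mathbf S^0$. Let $a_1=a_1^*$ be the corresponding symbol. Parts 1–3 give, in operator norm on $L^2$,
$$\tfrac12\big(\operatorname{Op}(a)+\operatorname{Op}(a)^*\big)=(c-\eta)I+\operatorname{Op}(a_1)^*\operatorname{Op}(a_1)+O_\eta(1/\gamma).$$
The middle term on the right is nonnegative. $\square$

**Remark (symbols).** The proof of Theorem 1 uses $\sigma$ only through (3), which involves a single frequency derivative. It therefore applies to any family $\sigma_{\varepsilon,\gamma}(v,w,\zeta)$ satisfying (3). This includes the extended symbols $\sigma(v,w,X,\xi,\kappa\beta/\varepsilon,\gamma)$ of [4, 10], with their symbol bounds imposed at the substituted points, because each frequency argument has $\zeta$-gradient $O(1/\varepsilon)$.

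**Remark (profiles).** The proof also works for profiles in $C_b^{1,\mu}$ with $0<\mu<1$. The last sum in Lemma 2 then becomes $\sum_j2^{-j\mu}$. One bounded derivative is necessary: for $\sigma=wX_j$, the remainder is multiplication by $-i(\varepsilon\partial_{x_j}W+\beta_j\partial_\theta W)$.

## Appendix. The auxiliary $L^2$ theorems of [4]

These theorems concern general symbols and amplitudes, not necessarily of the form in §1. They too reduce to estimates for Fourier multipliers. We use Cordes's idea [3] of writing a symbol as a convolution with a fundamental solution.

Below, $\alpha,\alpha'$ range over $\{0,1\}^{d+1}$, and derivatives are taken in the sense of distributions. Inequalities between multi-indices are componentwise.

**Proposition 5.** *Let $a$ and $\tilde a$ be continuous. The following hold with $C=C(d,N)$.*

*(a) Let $r=(1,\dots,1,0)$. Suppose that $|\partial_z^\alpha\partial_\zeta^\nu a|\le k(\theta)$ for all $\alpha$ and $\nu\le r$, where $k\in L^2\cap L^\infty(\Theta)$. Then $\|\operatorname{Op}(a)u\|\le C\|k\|_{L^2}\|u\|$.*

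*(b) Let $r=(2,\dots,2,j)$ with $j\in\{0,1\}$, and $j=0$ in the periodic case. Suppose that $|\partial_z^\alpha\partial_{z'}^{\alpha'}\partial_\zeta^\nu\tilde a|\le k(\theta,\theta')$ for all $\alpha,\alpha'$ and $\nu\le r$, where $k$ is bounded and $k_j=\langle\theta-\theta'\rangle^{-j}k\in L^2(\Theta^2)$. Then $T_\delta u$ converges in $\mathcal S'$ to a limit independent of $\chi$, and $\|\widetilde{\operatorname{Op}}(\tilde a)u\|\le C\|k_j\|_{L^2}\|u\|$.*

Theorems 1 and 2 of [4] are the periodic cases with $k$ constant. Up to constant factors in $k$, the other three are obtained as follows.

- Theorem 6 is (a) with $k=\langle\theta\rangle^{-1}$.
- Theorem 7 is (b) with $j=1$ and $k=\langle\theta'\rangle^{-1}$.
- Theorem 8 is (b) with $j=0$ and $k=\langle\theta\rangle^{-1}\langle\theta'\rangle^{-1}$.

*Proof.* Put $\rho(z)=\prod_i\langle z_i\rangle^{r_i}$, and write $F_y=F(\cdot-y)$ for translation by $y\in G$. The quantity $\|\rho u\|^2$ is comparable to $\sum_{\nu\le r}\|\partial^\nu\hat u\|^2$. Leibniz's rule and translation invariance therefore give
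$$\|\rho_yM(D)u\|\le C\max_{\nu\le r}\|\partial^\nu M\|_\infty\,\|\rho_yu\|. \tag{8}$$

The operator $P=\prod_i(1+\partial_{z_i})$ has the fundamental solution $E(z)=\prod_ie_i(z_i)$ on $G$. Here $e_i(t)=e^{-t}\mathbf 1_{t>0}$ for a real variable, and $e_i(t)=e^{-t}/(1-e^{-1})$ on $0<t<1$ for the periodic one. We have $E\in L^1$ and $\rho E\in L^2$. Put $\Phi_u(y)=\|\rho_yE_yu\|$. By Fubini's theorem, $\|\Phi_u\|=\|\rho E\|\,\|u\|$. Let $u,u'\in\mathcal S$.

(a) With $\tau=P_za$, we have $a(z,\zeta)=\int E_y(z)\tau(y,\zeta)\,dy$ almost everywhere. For fixed $y$, the operator $\tau(y,D)$ is a Fourier multiplier. By Fubini's theorem and (8),
$$|\langle\operatorname{Op}(a)u,u'\rangle|=\Big|\int\langle u,\tau(y,D)^*E_yu'\rangle\,dy\Big|\le C\int k(y_{d+1})\,\|\rho_y^{-1}u\|\,\Phi_{u'}(y)\,dy .$$
The Cauchy–Schwarz inequality concludes, since
$$\int k(y_{d+1})^2\|\rho_y^{-1}u\|^2\,dy=\pi^d\|k\|_{L^2}^2\|u\|^2.$$

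(b) With $\tau=P_zP_{z'}\tilde a$, we obtain in the same way
$$\langle T_\delta u,u'\rangle=\iint\big\langle\chi(\delta D)\tau(y,y',D)E_{y'}u,\;E_yu'\big\rangle\,dy\,dy' .$$
We have $\rho(y-y')\le C\rho_y(z)\rho_{y'}(z)$ for all $z$. By (8), for $\delta\le1$ the integrand is therefore bounded in modulus by
$$C_\chi\,k_j(y_{d+1},y'_{d+1})\,\Phi_u(y')\,\Phi_{u'}(y)\prod_{i\le d}\langle y_i-y'_i\rangle^{-2}.$$
Use Young's inequality in the first $d$ coordinates and Cauchy–Schwarz in the last. The integral of this bound is then at most $C_\chi\|k_j\|_{L^2}\|u\|\|u'\|$. By dominated convergence, $\langle T_\delta u,u'\rangle$ tends to the same double integral with $\chi(\delta D)$ removed. The limit is thus independent of $\chi$, and fixing one $\chi$ gives the stated bound. $\square$
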